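\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\proofof}[1]{\bigskip\noindent\textit{\textbf{Proof of #1}}\par\nopagebreak\smallskip}

\newtheorem{myth}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}

\title{Time discounting under uncertainty\\ without time separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastianello and Faro derive discounted expected utility and its Choquet extension from continuity, monotonicity, time separability and a stationarity axiom, for acts with finitely many paths. We drop time separability and finiteness, add no other assumption, and determine all the preferences that remain. If some finite act is indifferent to none of its paths, their representations still hold, so time separability follows from the other axioms. Otherwise the agent maximizes a generalized quantile of a recursive utility, and we identify exactly which ones can occur. These results rest on a classification of all continuous and monotone preferences that are stationary with respect to sure outcomes.
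\end{abstract}

\section{Introduction}\label{sec:intro}

The standard way to value an uncertain stream $h=(h_0,h_1,\dots)$ involves two sums, one over dates and one over states. Bastianello and Faro \cite{BF} give foundations, without lotteries, for this model and for its generalization
\begin{equation}\label{eq:CDEU}
V(h)=\int\sum_{t=0}^\infty\beta^t u(h_t)\,dv,
\end{equation}
where $v$ is a capacity. Their central axiom says that the ranking of two streams is unchanged when both are delayed and a common random payment fills the gap. Allowing every payment (\emph{Strong Stationarity}) makes $v$ a probability. Allowing only payments that provide no hedge (\emph{Comonotonic Stationarity}) leaves $v$ arbitrary.

In their theorems the sum over dates comes from a separate axiom, \emph{Time Separability}. Moreover, every act has finitely many paths, which excludes even an income determined by repeated coin tosses. This paper removes both assumptions.

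To see why stationarity might do the work of separability, consider a farmer who learns next year whether her well is good (event $A$). From then on she earns $x$ each year if it is, and $y<x$ if it is not. Call this random income $\xi$, and suppose she is just willing to exchange it for a sure rent $z$. Now delay both streams by a year and insert $\xi$ in year $1$.
\begin{center}
\begin{tabular}{lcccc|cccc}
 & \multicolumn{4}{c|}{before} & \multicolumn{4}{c}{after}\\
year & 1 & 2 & 3 & $\dots$ & 1 & 2 & 3 & $\dots$\\ \hline
farm & $\xi$ & $\xi$ & $\xi$ & $\dots$ & $\xi$ & $\xi$ & $\xi$ & $\dots$\\
rent & $z$ & $z$ & $z$ & $\dots$ & $\xi$ & $z$ & $z$ & $\dots$
\end{tabular}
\end{center}
The first row has not changed, so Comonotonic Stationarity makes the two streams in the second row indifferent. The farmer must weigh $A$ against its complement in the same way whether the stake lasts one year or forever. If both events carry weight, this prevents her discount factor from depending on her income. The difficulty is that without Time Separability she need not have a discount factor at all. Her utility for sure streams may be any recursive utility in the sense of Koopmans \cite{Koop}.

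Call a preference \emph{selective} if each finite act is indifferent to one of its own paths, as happens for an agent who looks only at the worst case. Theorem \ref{th:CEU}, our main result, shows that Continuity, Monotonicity and Comonotonic Stationarity imply (\ref{eq:CDEU}) for every non-selective preference. It also lists the selective preferences that satisfy these axioms. Some of them violate Time Separability, so the exception is unavoidable. Theorems \ref{th:EU} and \ref{th:PS} do the same for Strong and Pessimistic Stationarity. All three follow from Theorem \ref{th:KS}, which treats the weakest axiom in \cite{BF}, Kochov's \cite{Kochov} stationarity with respect to sure payments. Under that axiom, either lifetime utility has the Uzawa--Epstein form, or uncertainty is evaluated by a $\{0,1\}$-valued capacity.

The closest earlier work is by Kochov \cite{KochovSCU} and Bommier, Kochov and Le Grand \cite{BKL19}, who carry Epstein's \cite{Epstein} analysis of stationarity under risk to a subjective setting. They do not assume separability, and representation (i) of Theorem \ref{th:KS} is theirs. It is obtained there under additional regularity assumptions, roughly continuity and a form of strict monotonicity of the certainty equivalent. Under such assumptions, the step from their result to (\ref{eq:CDEU}) is short and is essentially the farmer's example. The contribution here is to dispense with any such assumption, to determine the exceptional preferences, and to cover all bounded acts. Some related recent characterizations keep a separability axiom for time: see Marinacci, Principi and Stanca \cite{MPS} for recursive preferences and Bastianello and Vergopoulos \cite{BV} for continuous time.

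Bommier, Kochov and Le Grand \cite{BKL17} showed how monotonicity and stationarity lead to distributivity equations, which they solve with Lundberg's \cite{Lundberg} results. We use the same kind of reduction and then prove what we need directly (Proposition \ref{prop:rigid}). That proposition is in the spirit of the theorems of Alper \cite{Alper} and Solodov (see \cite[Theorem 1.3]{Carn}) on groups acting on the line, although our maps are not onto. Its proof uses two classical devices: measurement by counting small steps, as in H\"older's theorem, and Koenigs' linearization at a fixed point.

Section \ref{sec:framework} sets up the model and Section \ref{sec:det} studies sure streams. Sections \ref{sec:DEU} and \ref{sec:CEU} state the representation theorems, and Section \ref{sec:concl} concludes. The Appendix contains the proofs.

\section{Framework and Mathematical Preliminaries}\label{sec:framework}

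As in \cite{BF,Kochov}, outcomes form a connected, separable, first-countable space $X$. Information about the state $\omega\in\Omega$ is an increasing sequence of algebras $(\F_t)_{t\in\N}$ with $\F_0=\{\emptyset,\Omega\}$, and $\F=\bigcup_t\F_t$. A map $\Omega\to X$ is measurable for an algebra if the preimages of open sets belong to it. It is \emph{simple} if it is constant on the cells of a finite partition drawn from that algebra.

An \emph{act} is a sequence $h=(h_t)$ of $\F_t$-measurable maps whose values all lie in one compact set. Its \emph{path} in state $\omega$ is $h(\omega)=(h_0(\omega),h_1(\omega),\dots)$. The act is \emph{finite} if $h(\omega)$ is constant on the cells of a finite partition drawn from $\F$. \emph{Throughout, $\hh$ is either the set of all acts or the set of finite acts; every result holds for both choices.} The second is the domain of \cite{BF}. A \emph{preference} is a complete and transitive relation $\succsim$ on $\hh$ with non-empty strict part.

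The set of deterministic acts is $\D$. We write $\bar x=(x,x,\dots)$, and $x\succsim y$ means $\bar x\succsim\bar y$. A \emph{word} $w$ is a non-empty finite sequence of outcomes, ${}_nx$ consists of $n$ copies of $x$, and $(w,h)$ is $w$ followed by $h$. We put $f_{\ge t}=(f_t,f_{t+1},\dots)$. The function equal to $x$ on $A$ and to $y$ elsewhere is $xAy$.

Let $\B_0$ be the set of real simple $\F$-measurable functions, $\B_0(J)$ the set of those with values in $J$, and $\B$ the closure of $\B_0$ in the supremum norm. A \emph{capacity} is a monotone set function $v$ on $\F$ with $v(\emptyset)=0$ and $v(\Omega)=1$. It is \emph{convex} if $v(A\cup B)+v(A\cap B)\ge v(A)+v(B)$ for all $A,B\in\F$, a \emph{probability} if equality always holds, and \emph{binary} if its only values are $0$ and $1$. We extend $v$ to all subsets by $v(E)=\sup\{v(A):A\in\F,\ A\subseteq E\}$. The Choquet integral of $a\in\B$ is
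$$
\int a\,dv=\int_0^\infty v(a\ge s)\,ds+\int_{-\infty}^0\big(v(a\ge s)-1\big)\,ds .
$$
It is monotone, positively homogeneous and $1$-Lipschitz. It is additive on \emph{comonotonic} pairs $a,c$, meaning pairs with $(a(\omega)-a(\omega'))(c(\omega)-c(\omega'))\ge0$ for all $\omega,\omega'$. It is superadditive when $v$ is convex, and additive when $v$ is a probability $P$, in which case we write $\E_P$. See Schmeidler \cite{Schmeidler}.

For binary $v$ the integral is the generalized quantile $\sup\{s:v(a\ge s)=1\}$, and it commutes with continuous strictly increasing transformations. Minima, maxima and medians are examples. Such functionals are well known in ordinal aggregation; see \cite{Chambers,MM}.

\section{The deterministic setting: Recursive Utility}\label{sec:det}

A \emph{Koopmans utility} is a non-constant $U:\D\to\R$ that is continuous in the product topology on $K^\infty$ for each compact $K\subseteq X$ and satisfies
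$$
U(d)\ge U(d')\iff U(x,d)\ge U(x,d')\qquad\text{for all }x\in X,\ d,d'\in\D .
$$
Put $\bar u(x)=U(\bar x)$ and $J=U(\D)$, and let $J^\circ$ be the interior of $J$. We call $U$ \emph{monotone} if $\bar u(x)\ge\bar u(y)$ implies $U(x,d)\ge U(y,d)$ for all $d$. An \emph{Uzawa--Epstein utility} is a Koopmans utility of the form
\begin{equation}\label{eq:UE}
U(d)=u(d_0)+b(d_0)u(d_1)+b(d_0)b(d_1)u(d_2)+\cdots
\end{equation}
with $u:X\to\R$ and $b:X\to(0,1)$ continuous. Discounted utility is the case of constant $b$. The first proposition collects elementary facts, for which we claim no novelty.

\begin{prop}\label{prop:koop}
Let $U$ be a Koopmans utility.
\begin{itemize}
\item[(a)] $\bar u$ is continuous and $J=\bar u(X)$ is a non-degenerate interval.
\item[(b)] For each word $w$ there is a continuous strictly increasing $W_w:J\to J$ with $U(w,d)=W_w(U(d))$. Each iterate $W_x^k(s)$ is continuous in $x\in X$.
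\item[(c)] $W_w^k(s)\to U(w,w,\dots)$ for all $s\in J$. In particular, $W_x(s)-s$ has the sign of $\bar u(x)-s$.
\item[(d)] For all $r\in J$ and $q\in J^\circ$ there is a word $w$ with $W_w(r)=q$.
\item[(e)] If every $W_x$ is affine, $U$ is an Uzawa--Epstein utility. Two Uzawa--Epstein utilities that represent the same order have the same $b$ and differ by a positive affine transformation.
\item[(f)] If $h$ is any sequence of $\F$-measurable maps with values in one compact set, then the function $U\circ h:\omega\mapsto U(h(\omega))$ belongs to $\B$ and has values in a compact subinterval of $J$.
\end{itemize}
\end{prop}

Uncertainty will supply a mean that commutes with maps $W_w$, namely the certainty equivalent of a bet. The next result says that any such mean, other than the minimum or the maximum, forces the maps to be affine in a common scale. The mean is not assumed to be continuous or strictly increasing.

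\begin{prop}\label{prop:rigid}
Let $J$ be a non-degenerate interval. Let $\Sg$ be a set of continuous strictly increasing maps $J\to J$, closed under composition, such that:
\begin{itemize}
\item[(S1)] the iterates of each $G\in\Sg$ converge pointwise to a constant in $J$;
\item[(S2)] for all $r\in J$ and $q\in J^\circ$ some $G\in\Sg$ has $G(r)=q$;
\item[(S3)] there are $G_k,G_*\in\Sg$ and $o\in J^\circ$ with $G_k\to G_*$ pointwise and $G_k(o)>G_*(o)$ for all $k$.
\end{itemize}
Let $m(s,r)\in J$ be defined for $s\ge r$ in $J$ and be nondecreasing in each variable, with $m(s,s)=s$ and
\begin{equation}\label{eq:comm}
G(m(s,r))=m(G(s),G(r))
\end{equation}
for all $G\in\Sg$. Then either $m(s,r)\equiv r$, or $m(s,r)\equiv s$, or $r<m(s,r)<s$ whenever $r<s$. In the last case there is a continuous strictly increasing $\kappa:J\to\R$ such that $\kappa\circ G\circ\kappa^{-1}$ is affine for every $G\in\Sg$.
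\end{prop}

\section{Uncertainty and Discounted Expected Utility}\label{sec:DEU}

We keep two of the three basic axioms of \cite{BF}.

\medskip\noindent\textsc{Continuity} (C) If $h\in\hh$ and $K\subseteq X$ is compact, then $\{d\in K^\infty:d\succsim h\}$ and $\{d\in K^\infty:h\succsim d\}$ are closed subsets of the product space $K^\infty$.

\medskip\noindent\textsc{Monotonicity} (M) $h\succsim g$ whenever $h(\omega)\succsim g(\omega)$ in every state $\omega$.

\medskip
The third, \textsc{Time Separability} (TS), asks that the ranking of $(x,y,d)$ and $(x',y',d)$ be the same for all $d\in\D$. We never assume it. The stationarity axioms of \cite{BF} concern the equivalence
\begin{multline}\label{eq:stat}
(h_0,\dots,h_{t-1},f_{\ge t})\succsim(h_0,\dots,h_{t-1},g_{\ge t})\iff\\
(h_0,\dots,h_{t-1},h_t,f_{\ge t})\succsim(h_0,\dots,h_{t-1},h_t,g_{\ge t}).
\end{multline}

\noindent\textsc{Strong Stationarity} (SS) Equivalence (\ref{eq:stat}) holds for all $t\in\N$ and $f,g,h\in\hh$.

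\medskip
Recall that $\succsim$ is \emph{selective} if for every finite act $h$ there is a state $\omega$ with $h\sim h(\omega)$. A single bet valued strictly between winning and losing makes a preference non-selective.

\begin{myth}\label{th:EU}
A preference satisfies (C), (M) and (SS) if and only if it has one of the following representations:
\begin{itemize}
\item[(i)] $V(h)=\sum_{t}\beta^t\E_P[u(h_t)]$, with $P$ a probability, $\beta\in(0,1)$, and $u$ continuous and non-constant;
\item[(ii)] $V(h)=\E_P[U\circ h]$, with $P$ a binary probability and $U$ a Koopmans utility.
\end{itemize}
If the preference is not selective, (i) applies. In (i), $P$ and $\beta$ are unique, and $u$ is determined up to a positive affine transformation.
\end{myth}

An agent of type (ii) is sure, of every event, whether or not it will occur. For every other agent, (C), (M) and (SS) produce both the sum over states and the sum over dates.

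\section{Comonotonic Stationarity and Choquet Discounted Expected Utility}\label{sec:CEU}

Maps $\xi,\eta:\Omega\to X$ are \emph{comonotonic} if $\xi(\omega)\succ\xi(\omega')$ implies $\eta(\omega)\succsim\eta(\omega')$.

\medskip\noindent\textsc{Comonotonic Stationarity} (CS) Equivalence (\ref{eq:stat}) holds whenever $h_0,\dots,h_{t-1}$ are constant and $h_t$ is comonotonic with $f_i$ and $g_i$ for all $i\ge t$.

\medskip
Theorem 2 of \cite{BF} states that, on finite acts, (C), (M), (TS) and (CS) characterize (\ref{eq:CDEU}). Our main result describes what happens without (TS).

\begin{myth}\label{th:CEU}
A preference satisfies (C), (M) and (CS) if and only if it has one of the following representations:
\begin{itemize}
\item[(i)] $V(h)=\int\sum_t\beta^tu(h_t)\,dv$, with $v$ a capacity, $\beta\in(0,1)$, and $u$ continuous and non-constant;
\item[(ii)] $V(h)=\int U\circ h\,dv$, with $v$ a binary capacity and $U$ a Koopmans utility, where $U$ is monotone or $v$ is a probability.
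\end{itemize}
If the preference is not selective, (i) applies, and so (TS) holds. In (i), $v$ and $\beta$ are unique, and $u$ is determined up to a positive affine transformation.
\end{myth}

The next example shows that case (ii) cannot be left out.

\begin{example}\label{ex:wald}
\upshape
Let $X=[0,1]$ and $W_x(s)=\frac14(s+\max\{3x,s\})$ for $s\in[0,1]$. These maps are strictly increasing $\frac12$-contractions of $[0,1]$, continuous and nondecreasing in $x$. So $U(d)=\lim_nW_{d_0}\circ\dots\circ W_{d_n}(0)$ is a monotone Koopmans utility, with $\bar u(x)=x$. By Theorem \ref{th:CEU}, $V(h)=\inf_\omega U(h(\omega))$ satisfies (C), (M) and (CS). It violates (TS), because
$$
U(0,\tfrac12,\bar1)=U(\tfrac16,\tfrac12,\bar1)=\tfrac5{16},\qquad
U(0,\tfrac12,\bar0)=\tfrac6{32}<\tfrac7{32}=U(\tfrac16,\tfrac12,\bar0).
$$
Since $W_0$ and $W_{1/6}$ agree on $[\frac12,1]$ but not at $0$, no change of scale makes $U$ an Uzawa--Epstein utility either.
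\end{example}

Neither remaining basic axiom can be dropped, even for non-selective preferences. If $v$ is neither additive nor binary, $\sum_t\beta^t\int u(h_t)\,dv$ satisfies (C) and (SS). Its valuation of bets excludes both forms in Theorem \ref{th:EU}, so it violates (M). If $\Omega$ is finite, $\F=2^\Omega$ and $P$ is not binary, $\E_P[\limsup_tu(h_t)]$ satisfies (M) and (SS) but ignores the outcome at date $0$.

\subsection{Uncertainty Aversion}

\noindent\textsc{Pessimistic Stationarity} (PS) Axiom (CS) holds. In addition, the implication from left to right in (\ref{eq:stat}) holds whenever $h_0,\dots,h_{t-1}$ are constant and $h_t$ is comonotonic with $g_i$ for all $i\ge t$.

\begin{myth}\label{th:PS}
A preference satisfies (C), (M) and (PS) if and only if it has one of the representations of Theorem \ref{th:CEU} with $v$ convex.
\end{myth}

A binary capacity is convex exactly when the events of capacity one are closed under intersection. On a finite state space, the exceptional agents in Theorem \ref{th:PS} therefore judge each act by its worst path over a fixed set of states.

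\subsection{Kochov Stationarity}

The last axiom allows only sure outcomes to be inserted. It is (CS) for $t=0$, so that (SS) $\Rightarrow$ (PS) $\Rightarrow$ (CS) $\Rightarrow$ (KS).

\medskip\noindent\textsc{Kochov Stationarity} (KS) $h\succsim g\iff(x,h)\succsim(x,g)$, for every $x\in X$ and $h,g\in\hh$.

\begin{myth}\label{th:KS}
A preference satisfies (C), (M) and (KS) if and only if it is represented by $V(h)=I(U\circ h)$, where one of the following holds:
\begin{itemize}
\item[(i)] $U$ is an Uzawa--Epstein utility, and $I:\B\to\R$ is monotone and satisfies $I(a+\gamma)=I(a)+\gamma$ and $I(b(x)a)=b(x)I(a)$ for all $a\in\B$, $\gamma\in\R$ and $x\in X$;
\item[(ii)] $U$ is a Koopmans utility, and $I(a)=\int a\,dv$ for a binary capacity $v$.
\end{itemize}
Such a preference has a representation of type (ii) if and only if it is selective.
\end{myth}

Non-selective preferences need not be strictly monotone on any event. For instance, take two states, $b\equiv\frac14$ and $I(s,r)=\min\{s,r\}+\phi(|s-r|)$, where $\phi(z)$ is the length of $[0,z]\cap\bigcup_{j\in\mathbb Z}[4^j,2\cdot4^j]$.

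\section{Conclusions}\label{sec:concl}

For each of the four stationarity axioms under uncertainty considered in \cite{BF}, we have described all continuous and monotone preferences that satisfy it, on finite acts and on all bounded acts. Once an agent values one bet strictly between its outcomes, stationarity with respect to sure payments gives her a discount factor, and stationarity with respect to comonotonic payments makes it constant. Given Comonotonic Stationarity, Time Separability therefore restricts only selective agents. Unbounded acts, which call for integrability conditions, are not treated here.

\appendix
\section{Appendix}

\proofof{Proposition \ref{prop:koop}}

\begin{lemma}\label{lem:best}
Let a complete and transitive relation on $\D$ satisfy (C) and (KS) for deterministic acts. Every non-empty compact $K\subseteq X$ contains $x,y$ with $\bar x\succsim d\succsim\bar y$ for all $d\in K^\infty$.
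\end{lemma}
\begin{proof}
By (C) and compactness, $K^\infty$ has a best element $d^*=(x,d')$. From $d^*\succsim d'$ we get $(x,d^*)\succsim d^*$, and by induction $({}_nx,d^*)\succsim d^*$. These streams converge to $\bar x$, so $\bar x\succsim d^*$. The argument for $y$ is symmetric.
\end{proof}

\begin{proof}[Proof of the proposition]
A convergent sequence together with its limit is compact, and $X$ is first countable. Hence $U(\bar x)$, $U(w,\bar x)$ and $U({}_kx,d)$ are continuous functions of $x$.

(a) The set $\bar u(X)$ is an interval, and it contains every $U(d)$ by Lemma \ref{lem:best}.

(b) By the definition of a Koopmans utility, $W_w$ is well defined and strictly increasing. Its image $\{U(w,\bar x):x\in X\}$ is an interval, so it is continuous. Also $W_x^k(U(d))=U({}_kx,d)$.

(c) The streams $(w,\dots,w,d)$ converge to $(w,w,\dots)$ within some $K^\infty$. Clearly $W_x$ fixes $\bar u(x)$. If $s<\bar u(x)$ and $W_x(s)\le s$, the iterates of $s$ could not converge to $\bar u(x)$. The case $s>\bar u(x)$ is symmetric.

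(d) Take $\bar u(y)<q<\bar u(z)$. For large $k$ we have $W_y^k(r)<q<W_z^k(r)$. As $X$ is connected, $W_x^k(r)=q$ for some $x$.

(e) Write $W_x(s)=u(x)+b(x)s$. By (b) and (c), $u$ and $b$ are continuous and $0<b<1$. Iteration gives (\ref{eq:UE}), since $U$ is bounded on $K^\infty$ and $\max_Kb<1$.

Now let $\tilde U=\theta\circ U$ be a second Uzawa--Epstein utility, with $\theta$ strictly increasing. Then $\theta\circ W_w=\tilde W_w\circ\theta$, where $W_w,\tilde W_w$ are affine with positive slopes $b_w,\tilde b_w$. Being monotone, $\theta$ is differentiable at some point of $J^\circ$. By (d) it is differentiable throughout $J^\circ$, and
$$
\theta'(W_w(s))\,b_w=\tilde b_w\,\theta'(s).
$$
By (d) again, $\theta'$ never vanishes. Thus $b_w=\tilde b_w$ whenever the fixed point of $W_w$ is interior. Take $y$ with $\bar u(y)\in J^\circ$. Then $W_y$ and $W_x\circ W_y$ map $J$ into $J^\circ$, so $b(y)=\tilde b(y)$ and $b(x)b(y)=\tilde b(x)\tilde b(y)$. Hence $b=\tilde b$, and (d) shows that $\theta'$ is constant.

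(f) Cover $K^\infty$ by finitely many basic open cylinders on each of which $U$ varies by less than $\varepsilon$. Their preimages under $\omega\mapsto h(\omega)$ lie in $\F$. So $U\circ h$ is within $\varepsilon$ of an element of $\B_0$. Finally, $U(K^\infty)$ is a compact subset of $J$.
\end{proof}

\proofof{Proposition \ref{prop:rigid}}

\begin{lemma}\label{lem:convex}
Let $F$ be right-continuous and locally bounded on an open interval. If $r\mapsto F(r+\gamma)-F(r)$ is monotone on its domain for each $\gamma>0$, then $F$ is convex or concave.
\end{lemma}
\begin{proof}
Replacing $F$ by $-F$ if necessary, the difference is nondecreasing for infinitely many $\gamma$ of the form $2^{-n}$. By telescoping it is nondecreasing for all dyadic $\gamma>0$, and by right-continuity for all $\gamma>0$. So $F(r+2\gamma)-F(r+\gamma)\ge F(r+\gamma)-F(r)$. A locally bounded midpoint convex function is convex.
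\end{proof}

\begin{proof}[Proof of the proposition]
We first strengthen (S2).
\begin{itemize}
\item[(S4)] For $r\in J$, $q\in J^\circ$, a compact $C\subseteq J$ and a neighborhood $O$ of $q$, some $G\in\Sg$ has $G(r)=q$ and $G(C)\subseteq O$.
\end{itemize}
Indeed, take $H_0,H_1\in\Sg$ with $H_0(r)=q=H_1(q)$. By (S1) and monotonicity, $H_1^k\to q$ uniformly on compact sets. So $G=H_1^k\circ H_0$ works for large $k$.

\step{Step 1: the three cases.}
Suppose $m(s_0,r_0)=r_0$ for some $s_0>r_0$. Take $q\in J^\circ$ and $H\in\Sg$ with $H(r_0)=q$. By (\ref{eq:comm}) and monotonicity, $m(s',q)=q$ for all $s'\in[q,H(s_0)]$. Given any $s>r$, (S4) provides $G$ with $G(r)=q$ and $G(s)\le H(s_0)$. Then $G(m(s,r))=q=G(r)$, so $m(s,r)=r$. Symmetrically, if $m(s_0,r_0)=s_0$ for some $s_0>r_0$, then $m(s,r)\equiv s$. From now on assume that $r<m(s,r)<s$ whenever $r<s$.

\step{Step 2: maps that agree at two points.}
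Let $\G$ be the class of continuous strictly increasing maps from a subinterval of $J$ into $J$ that satisfy (\ref{eq:comm}) on their domain. It contains $\Sg$ and the identity, and it is closed under restriction, inversion and composition.

\emph{If $G,H\in\G$ agree at two points, they agree between them.} Otherwise there are $r<s$ such that they agree at $r$ and $s$ and nowhere in $(r,s)$. But by (\ref{eq:comm}) they agree at $m(s,r)\in(r,s)$.

\step{Step 3: continuity of $m$.}
Let $C\subseteq J^\circ$ be a compact interval with $o$ in its interior. For large $k$, the map $E_k=G_*^{-1}\circ G_k\in\G$ is defined on $C$. We have $E_k(o)>o$, and $E_k\to\id$ on $C$, uniformly because the maps are monotone. By Step 2, $E_k$ cannot have fixed points on both sides of $o$. Passing to a subsequence, we obtain a non-degenerate interval $L=[l,l']\subseteq C$ on which $E_k>\id$ for all $k$.

Let $r<s$ in $L^\circ$. For large $k$, on a neighborhood of $(s,r)$ the function $m$ lies between
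$$
m(E_k^{-1}(s),E_k^{-1}(r))=E_k^{-1}(m(s,r))\quad\text{and}\quad m(E_k(s),E_k(r))=E_k(m(s,r)).
$$
Both bounds tend to $m(s,r)$, so $m$ is continuous at $(s,r)$. Continuity on the diagonal follows from $r\le m(s,r)\le s$. By (S4), any compact subinterval of $J$ is mapped into $L^\circ$ by an element of $\Sg$, so (\ref{eq:comm}) gives continuity everywhere. Consequently, (\ref{eq:comm}) passes to pointwise limits of increasing maps when the limit is continuous and $J$-valued.

\step{Step 4: a scale in which translations preserve $m$.}
Call a continuous strictly increasing real function $\psi$ on an open subinterval of $J$ a \emph{chart} if, for every $\gamma\in\R$, the map $\psi^{-1}(\psi+\gamma)$ belongs to $\G$ on the interval where it is defined. We construct a chart on $L^\circ$.

The $E_k$-orbit of $l$ leaves $L$ after finitely many steps. So there is a continuous strictly increasing $\psi_k$ on $[l,E_k(l')]$ with $\psi_k\circ E_k=\psi_k+1$ on $L$: map $[l,E_k(l)]$ affinely onto $[0,1]$ and extend by this equation. For $j\in\mathbb Z$, the map $\psi_k^{-1}(\psi_k+j)$ is an iterate of $E_k$ or of its inverse, so it lies in $\G$. We claim that if $G\in\Sg$ and $G(L)\subseteq L^\circ$, then
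\begin{equation}\label{eq:count}
\psi_k(G(s))-\psi_k(G(r))\le\psi_k(s)-\psi_k(r)+1\qquad(r<s\text{ in }L).
\end{equation}
Let $\Delta=\psi_k\circ G-\psi_k$, so that $\Delta(l)>0>\Delta(l')$. For $j\in\mathbb Z$, the set $\{\Delta=j\}$ is where $G$ agrees with $\psi_k^{-1}(\psi_k+j)$, so it is an interval by Step 2. If (\ref{eq:count}) fails, there is an integer $j$ with $\Delta(r)<j<\Delta(s)$, and $\Delta$ takes the value $j$ in $(r,s)$. It also takes this value in $(l,r)$ if $j\le0$, and in $(s,l')$ if $j>0$. Then $\{\Delta=j\}$ is not an interval, a contradiction.

Fix $e<e'$ in $L^\circ$. Since $E_k\to\id$ uniformly, $N_k=\psi_k(e')-\psi_k(e)\to\infty$. Put $\hat\psi_k=(\psi_k-\psi_k(e))/N_k$. By (S4), each point of $L^\circ$ lies in an interval $(G(e),G(e'))$ with $G(L)\subseteq L^\circ$. On it $\hat\psi_k$ varies by at most $1+1/N_k$, by (\ref{eq:count}). So the $\hat\psi_k$ are uniformly bounded on compact subsets of $L^\circ$. By Helly's selection theorem, a subsequence converges pointwise on $L^\circ$ to a nondecreasing $\psi$. We have $\psi(e')-\psi(e)=1$ and, for $G$ as in (\ref{eq:count}),
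$$
\psi(G(s))-\psi(G(r))\le\psi(s)-\psi(r)\qquad(r<s\text{ in }L^\circ).
$$
By (S4), such maps $G$ send any point of $L^\circ$ to any other. Since $\psi$ is continuous at some point, the inequality makes it continuous at every point. If it were constant near some point, it would be constant near every point, contradicting $\psi(e')>\psi(e)$. So $\psi$ is continuous and strictly increasing.

Given $\gamma$, choose integers $j_k$ with $j_k/N_k\to\gamma$. The maps $\hat\psi_k^{-1}(\hat\psi_k+j_k/N_k)\in\G$ are eventually defined on each compact subinterval of the domain of $\psi^{-1}(\psi+\gamma)$, and they converge to that map. By Step 3, $\psi$ is a chart.

\step{Step 5: regularity in a chart.}
Take any chart and use it to identify its domain with an open interval $D_0$, so that translations within $D_0$ lie in $\G$. Let $G\in\G$ map an open subinterval of $D_0$ into $D_0$. \emph{Then $G$ is convex or concave, it is $C^1$ with $G'>0$, and $\log G'$ is locally Lipschitz.}

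Fix $\gamma>0$. If $G(r+\gamma)-G(r)$ takes the value $\gamma'$ at two points, then $G(\cdot+\gamma)$ and $G(\cdot)+\gamma'$ belong to $\G$ on the interval between them, and they agree there by Step 2. A continuous function whose level sets are intervals is monotone. By Lemma \ref{lem:convex}, $G$ is convex or concave. Being strictly increasing on an open interval, it has a positive, finite, monotone and right-continuous right derivative $G'_+$.

The same conclusion applies to $G(G^{-1}(\cdot)+\gamma)\in\G$. Its right derivative at $G(r)$ is $G'_+(r+\gamma)/G'_+(r)$, which is therefore monotone in $r$. By Lemma \ref{lem:convex}, $\log G'_+$ is convex or concave, hence locally Lipschitz. In particular $G'_+$ is continuous, so $G$ is $C^1$.

\step{Step 6: a global chart.}
Take $p\in L^\circ$ and $H\in\Sg$ with $H(p)=p$. Normalize the chart of Step 4 so that $\psi(p)=0$, and let $\tilde H=\psi\circ H\circ\psi^{-1}$ near $0$. By (S1), $\tilde H-\id$ changes sign from positive to negative at $0$. By Step 5 it is differentiable and convex or concave, so its derivative at $0$ is strictly negative. Hence $\lambda=\tilde H'(0)\in(0,1)$.

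On a small interval $O$ around $0$ we have $|\tilde H^j(z)|\le\rho^j|z|$ for some $\rho<1$. Since $\log\tilde H'$ is Lipschitz there,
$$
\log\big(\lambda^{-n}(\tilde H^n)'(z)\big)=\sum_{j<n}\big[\log\tilde H'(\tilde H^j(z))-\log\tilde H'(0)\big]
$$
converges uniformly on $O$. So $\lambda^{-n}\tilde H^n$ converges uniformly on $O$ to a continuous strictly increasing function. Each compact subset of $J$ is mapped into $\psi^{-1}(O)$ by some iterate of $H$. Therefore $\kappa_n=\lambda^{-n}\psi\circ H^n$ converges, uniformly on compact subsets of $J$, to a continuous strictly increasing $\kappa:J\to\R$ with $\kappa\circ H=\lambda\kappa$. Moreover,
$$
\kappa_n^{-1}(\kappa_n+\gamma)=H^{-n}\circ\psi^{-1}(\psi+\lambda^n\gamma)\circ H^n\in\G .
$$
Passing to the limit as in Step 4, $\kappa$ is a chart on $J^\circ$.

\step{Step 7: every element of $\Sg$ is affine.}
Identify $J$ with $\kappa(J)$. Translations preserve $m$ on $J^\circ$, so there $m(s,r)=r+\phi(s-r)$ for a continuous $\phi$. Since $H(s)=\lambda s$, we have $\phi(\lambda z)=\lambda\phi(z)$, and this rule extends $\phi$ to $[0,\infty)$. Let $G\in\Sg$. It maps $J^\circ$ into itself, so it is $C^1$ there by Step 5. For $r\in J^\circ$, $z>0$ and large $n$, equation (\ref{eq:comm}) reads
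$$
G(r+\lambda^n\phi(z))-G(r)=\phi\big(G(r+\lambda^nz)-G(r)\big).
$$
Dividing by $\lambda^n$ and letting $n\to\infty$ gives $G'(r)\phi(z)=\phi(G'(r)z)$.

Suppose $G'$ is not constant. Then the multiplicative group of all $\mu>0$ with $\phi(\mu z)\equiv\mu\phi(z)$ contains an interval, so it is $(0,\infty)$ and $\phi$ is linear. All increasing affine maps between subintervals of $J^\circ$ then belong to $\G$. By Step 2, $G$ coincides with each of its chords, a contradiction. So $G$ is affine on $J^\circ$, and by continuity on $J$.
\end{proof}

\proofof{Theorem \ref{th:KS}}

\begin{proof}
Under either representation, $V=U$ on $\D$, $I$ is monotone, and $I(W_x(a))=W_x(I(a))$ for $a=U\circ h$. This gives (C), (M) and (KS). Under (ii), $I(a)$ is one of the values of $a$ when $a$ is simple, so the preference is selective.

Conversely, assume the three axioms. The devices of delaying an act until it is adapted, and of extending $I$ by homogeneity, come from Kochov \cite{Kochov}.

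\step{Step 1: a utility function.}
For $h\in\hh$, the sets $\{x:\bar x\succsim h\}$ and $\{x:h\succsim\bar x\}$ are sequentially closed by (C), hence closed. They are non-empty by Lemma \ref{lem:best} and (M). Since $X$ is connected, $h\sim\bar z$ for some $z$. A complete and transitive relation with closed contour sets on a connected separable space has a continuous utility (Debreu \cite{Debreu}). Let $\bar u$ be such a utility for $\succsim$ on $X$, and put $V(h)=\bar u(z)$.

Then $V$ represents $\succsim$. By (C) and (KS), its restriction $U$ to $\D$ is a Koopmans utility, and $V(w,h)=W_w(V(h))$ for all words $w$. By (M), $U\circ h\ge U\circ g$ implies $V(h)\ge V(g)$.

Fix $o\in J^\circ$. The set $\{\bar u>o\}$ is open, non-empty and not all of $X$, so it is not closed. Hence there are $x_k\to x^*$ with $\bar u(x_k)>o=\bar u(x^*)$. Put $T=W_{x^*}$.

\step{Step 2: a certainty equivalent.}
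Let $a\in\B_0(J)$ be $\F_n$-measurable. Choose a simple $\F_n$-measurable $\eta$ with $\bar u(\eta)=a$. The finite act $f^{a,n}=({}_nx^*,\eta,\eta,\dots)$ has $U\circ f^{a,n}=T^n(a)$, so its value lies between $T^n(\min a)$ and $T^n(\max a)$. Define
$$
I(a)=T^{-n}(V(f^{a,n})).
$$
This is independent of $\eta$ by (M) and of $n$ by (KS). The functional $I$ is monotone, and $I(s)=s$ for constants. Comparing $f^{a,n}$ with $({}_nx^*,h)$ shows that for every $h\in\hh$ and $a,a'\in\B_0(J)$,
\begin{equation}\label{eq:sandwich}
a\le U\circ h\le a'\quad\Longrightarrow\quad I(a)\le V(h)\le I(a').
\end{equation}
We also have, for every word $w$ and every $\F_n$-measurable $a\in\B_0(J)$,
\begin{equation}\label{eq:equiv}
I(T(a))=T(I(a)),\qquad I(W_w\circ T^n(a))=W_w\circ T^n(I(a)).
\end{equation}
The first equality holds because $U\circ f^{T(a),n}=U\circ f^{a,n+1}$. The second is (\ref{eq:sandwich}) applied to $(w,f^{a,n})$.

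For $A\in\F_n$ let $m_A(s,r)=I(sAr)$ for $s\ge r$, and let $\Sg_n=\{W_w\circ T^n:w\text{ a word}\}$. This set is closed under composition. It satisfies (S1) and (S2) by Proposition \ref{prop:koop}(c,d). It satisfies (S3) with $G_k=W_{x_k}\circ T^n$ and $G_*=T^{n+1}$, by Proposition \ref{prop:koop}(b,c). By (\ref{eq:equiv}), Proposition \ref{prop:rigid} applies to $m_A$ and $\Sg_n$. Call $A$ \emph{essential} if $r<m_A(s,r)<s$ whenever $r<s$.

\step{Step 3: the case with no essential event.}
Set $v(A)=1$ if $m_A(s,r)\equiv s$, and $v(A)=0$ if $m_A(s,r)\equiv r$. This is a binary capacity. For $a\in\B_0(J)$ let $q=\int a\,dv$, $A=\{a\ge q\}$ and $B=\{a>q\}$. Then $v(A)=1$ and $v(B)=0$, so
$$
q=m_A(q,\min a)\le I(a)\le m_B(\max a,q)=q .
$$
Thus $I$ is the Choquet integral on $\B_0(J)$.

\step{Step 4: the case with an essential event $A\in\F_n$.}
For $s>r$, the act $f^{sAr,n}$ is indifferent to none of its paths, so the preference is not selective. Take $\kappa$ from Proposition \ref{prop:rigid} and replace $V$ by $\kappa\circ V-\kappa(o)$. Steps 1 and 2 remain valid in the new scale, where $o=0$ and every $G\in\Sg_n$ is affine. Since $W_x\circ G\in\Sg_n$, the map $W_x$ is affine on $G(J^\circ)$. These open intervals cover $J^\circ$ by (S2), so $W_x$ is affine on $J$. By Proposition \ref{prop:koop}(e), $U$ is an Uzawa--Epstein utility, with $W_x(s)=u(x)+b(x)s$.

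Now $T(s)=\beta s$ with $\beta=b(x^*)$. By (\ref{eq:equiv}), the formula $I(a)=\beta^{-j}I(\beta^ja)$, for $j$ large, extends $I$ to a monotone functional on $\B_0$ with $I(\beta a)=\beta I(a)$. Fix any $t$, and $\delta>0$ with $[-\delta,\delta]\subseteq\beta^{t+1}J$. For the rest of this step, functions are simple and $\F_t$-measurable. If $\|a\|\le\delta$, both $a$ and $a/\beta$ have values in $T^t(J)$, so (\ref{eq:equiv}) gives
\begin{equation}\label{eq:local}
I(u(x)+b(x)a)=u(x)+b(x)I(a),\qquad I(\beta u(x)+b(x)a)=\beta u(x)+b(x)I(a).
\end{equation}
We have $u(x_k)>0$, $u(x_k)\to0$ and $b(x_k)\to\beta$. So for all large $k$, every $c$ with $\|c\|\le\beta\delta/2$ can be written as $\beta u(x_k)+b(x_k)a$ with $\|a\|\le\delta$. Subtracting the equalities in (\ref{eq:local}) gives
$$
I(c+\varepsilon_k)=I(c)+\varepsilon_k,\qquad\text{where }0<\varepsilon_k=(1-\beta)u(x_k)\to0 .
$$
If $\gamma>0$ and $\|c\|+\gamma\le\beta\delta/2$, iteration and monotonicity yield $|I(c+\gamma)-I(c)-\gamma|\le\varepsilon_k$. Hence $I(c+\gamma)=I(c)+\gamma$. Scaling by powers of $\beta$ removes the restriction on size, and negative $\gamma$ follows by replacing $c$ with $c+\gamma$. Then (\ref{eq:local}) gives $I(b(x)a)=b(x)I(a)$ for small $a$, and by scaling for all $a$.

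As $t$ was arbitrary, both identities hold on $\B_0$. A monotone translation invariant functional is $1$-Lipschitz, so $I$ extends to $\B$ with the properties in (i).

\step{Step 5: general acts.}
In both cases we have a monotone $1$-Lipschitz functional $I$ on $\B$ satisfying (\ref{eq:sandwich}). By Proposition \ref{prop:koop}(f), for $h\in\hh$ and $\varepsilon>0$ there are $a,a'\in\B_0(J)$ with $a\le U\circ h\le a'\le a+\varepsilon$. Both $V(h)$ and $I(U\circ h)$ lie in $[I(a),I(a)+\varepsilon]$. So $V(h)=I(U\circ h)$. Finally, a selective preference has no essential event, so it is of type (ii).
\end{proof}

\proofof{Theorem \ref{th:CEU}}

Let $(U,I)$ be a representation as in Theorem \ref{th:KS}. For simple $\xi:\Omega\to X$ and $a\in\B_0(J)$, write $W_\xi(a)$ for the function $\omega\mapsto W_{\xi(\omega)}(a(\omega))$. Consider the equation
\begin{equation}\label{eq:key}
I\big(W_\xi(a)\big)=I\big(W_\xi(I(a))\big).
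\end{equation}

\begin{lemma}\label{lem:key}
Under (CS), equation (\ref{eq:key}) holds whenever $\bar u(\xi)$ and $a$ are comonotonic. Under (SS) it always holds. Under (PS) it always holds with $\ge$ in place of $=$.
\end{lemma}
\begin{proof}
Choose a simple $\eta$ with $\bar u(\eta)=a$, an outcome $z$ with $\bar u(z)=I(a)$, and a word $w$ of length $t$ such that $\xi$ and $\eta$ are $\F_t$-measurable. Since $I$ commutes with $W_w$, we have $(w,\eta,\eta,\dots)\sim(w,\bar z)$. Insert $\xi$ at date $t$, noting that it is comonotonic with the constant $z$. The resulting acts have values $W_w(I(W_\xi(a)))$ and $W_w(I(W_\xi(I(a))))$. Each axiom gives the stated comparison.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $I$ be the integral with respect to a binary capacity $v$ that is not a probability. If $W_x(s)<W_y(s)$ for some $s$, then (\ref{eq:key}) fails for some $\xi=xEy$, $E\in\F$, and some $a$ comonotonic with $1_E$.
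\end{lemma}
\begin{proof}
By continuity we may take $s\in J^\circ$. Choose $s^-<s<s^+$ in $J$. There are disjoint events $A,B$ with $v(A\cup B)\ne v(A)+v(B)$, which leaves two cases.

If $v(A)=v(B)=1$, then $v(A^c)=1$. Take $E=A$ and $a=sAs^-$, so that $I(a)=s$. The right side of (\ref{eq:key}) is $W_y(s)$. The left side is at most $\max\{W_x(s),W_y(s^-)\}<W_y(s)$.

If $v(A)=v(B)=0$ and $v(A\cup B)=1$, take $E=B^c$ and $a=s^+As$, so that $I(a)=s$. The right side is $W_x(s)$. The left side is at least $\min\{W_x(s^+),W_y(s)\}>W_x(s)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Assume (C), (M) and (CS), and take the representation constructed in the proof of Theorem \ref{th:KS}.

\step{The selective case.}
Here $I$ is the integral for a binary $v$. Suppose $v$ is not a probability, and let $\bar u(x)\ge\bar u(y)$. Any function comonotonic with $1_E$ is comonotonic with $\bar u(xEy)$. Lemmas \ref{lem:key} and \ref{lem:binary} therefore give $W_x\ge W_y$. So $U$ is monotone and (ii) holds.

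\step{The non-selective case.}
Here $U$ is an Uzawa--Epstein utility, $0\in J^\circ$, and there is an essential event $A$. Suppose $b$ is not constant. The multiplicative group of all $\mu>0$ with $I(\mu a)\equiv\mu I(a)$ contains the interval $b(X)$, so $I$ is positively homogeneous. Hence $I(sAr)=\alpha s+(1-\alpha)r$ for $s\ge r$, with $\alpha=I(1_A)\in(0,1)$.

Let $x\succ y$, $s=\bar u(x)$ and $r=\bar u(y)$. Put $\xi=xAy$, $a=sAr$ and $q=I(a)$. Then $W_\xi(a)=a$ and $W_x(q)>q>W_y(q)$, so (\ref{eq:key}) becomes
\begin{align*}
0&=\alpha\,(W_x(q)-q)+(1-\alpha)(W_y(q)-q)\\
&=\alpha(1-b(x))(s-q)-(1-\alpha)(1-b(y))(q-r)\\
&=\alpha(1-\alpha)(s-r)\big(b(y)-b(x)\big).
\end{align*}
So $b(x)=b(y)$ whenever $x\not\sim y$. If $x\sim y$, compare both with an outcome indifferent to neither. Thus $b$ is constant, a contradiction.

We conclude that $b\equiv\beta$ and $u=(1-\beta)\bar u$. Equation (\ref{eq:key}) now says that
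\begin{equation}\label{eq:add}
I(c+\beta a)=I(c)+\beta I(a)
\end{equation}
for comonotonic $c\in\B_0((1-\beta)J)$ and $a\in\B_0(J)$. Given comonotonic $a_1,a_2\in\B_0$, take $c=\beta^{j+1}a_1$ and $a=\beta^ja_2$ with $j$ large. This gives $I(a_1+a_2)=I(a_1)+I(a_2)$. As in Schmeidler \cite{Schmeidler}, $I$ is then homogeneous for positive rationals, and by continuity for positive reals. Every $a\in\B_0$ is a constant plus a positive combination of indicators of nested events. Hence $I(a)=\int a\,dv$, where $v(A)=I(1_A)$. By continuity this holds on $\B$, which proves (i).

\step{Uniqueness.}
Proposition \ref{prop:koop}(e) covers $\beta$ and $u$. If $A\in\F_n$, $x\succ y$ and $({}_ny,xAy,xAy,\dots)\sim\bar z$, then $u(z)-u(y)=\beta^nv(A)(u(x)-u(y))$. This determines $v(A)$.

\step{Necessity of the axioms.}
Axioms (C) and (M) follow from Theorem \ref{th:KS}. It remains to check (CS).

First suppose that (i) holds, or that (ii) holds with $U$ monotone. Then $W_x(s)=\Phi(\bar u(x),s)$ for a function $\Phi$ on $J^2$ that is nondecreasing in its first variable and strictly increasing in its second. In each variable $\Phi$ is monotone with an interval as image. So it is separately continuous and, by monotonicity, jointly continuous. We claim that
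\begin{equation}\label{eq:Phi}
\int\Phi(c,a)\,dv=\Phi\Big(\int c\,dv,\int a\,dv\Big)
\end{equation}
for comonotonic $c,a\in\B$ with values in a compact subinterval of $J$. In case (i), $\Phi(c,a)=(1-\beta)c+\beta a$ and this is comonotonic additivity. In case (ii), let $p=\int c\,dv$, $q=\int a\,dv$ and $\varepsilon>0$. The sets $\{c>p-\varepsilon\}$ and $\{a>q-\varepsilon\}$ have capacity one and are nested, so their intersection has capacity one. Letting $\varepsilon\to0$ gives $\ge$ in (\ref{eq:Phi}). The sets $\{c>p+\varepsilon\}$ and $\{a>q+\varepsilon\}$ have capacity zero and are nested, so their union has capacity zero. This gives $\le$.

Let $f,g,h,t$ be as in (CS). Put $w=(h_0,\dots,h_{t-1})$, with $W_w=\id$ if $t=0$, and let $c=\bar u(h_t)$ and $a_f=U\circ f_{\ge t}$. If $c(\omega)>c(\omega')$, then $f_i(\omega)\succsim f_i(\omega')$ for all $i\ge t$. Changing one coordinate at a time and passing to the limit gives $a_f(\omega)\ge a_f(\omega')$. So $c$ and $a_f$ are comonotonic, and
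\begin{equation}\label{eq:values}
V(w,f_{\ge t})=W_w\Big(\int a_f\,dv\Big),\qquad
V(w,h_t,f_{\ge t})=W_w\Big(\Phi\Big(\int c\,dv,\int a_f\,dv\Big)\Big).
\end{equation}
Both are strictly increasing in $\int a_f\,dv$, and the same formulas hold for $g$. This proves (CS).

Finally, let $v=P$ be a binary probability and $U$ any Koopmans utility. We prove the stronger axiom (SS). Let $f,g,h$ have values in the compact set $K$. For each of their coordinates $\xi$ there is $\xi^*\in K$ such that $P(\xi\in O)=1$ for every open $O\ni\xi^*$. Otherwise finitely many open sets with $P(\xi\in O)=0$ would cover $K$. Let $e$ be any of the four acts in (\ref{eq:stat}), and $e^*$ the corresponding deterministic stream. Each basic neighborhood of $e^*$ contains $e(\omega)$ with probability one, so $V(e)=U(e^*)$ by continuity. Both sides of (\ref{eq:stat}) thus reduce to $U(f^*_{\ge t})\ge U(g^*_{\ge t})$.
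\end{proof}

\proofof{Theorem \ref{th:EU}}

\begin{proof}
For a probability $P$, additivity and uniform convergence give $\E_P[\sum_t\beta^tu(h_t)]=\sum_t\beta^t\E_P[u(h_t)]$. So both representations are special cases of those in Theorem \ref{th:CEU}, which yields (C), (M) and uniqueness. Axiom (SS) is immediate for (i) and was just proved for (ii).

Conversely, assume the axioms. By Lemma \ref{lem:key}, equation (\ref{eq:key}) holds without restriction. If the preference is not selective, (\ref{eq:add}) then holds without comonotonicity. Hence $I$ is additive and $v$ is a probability. If it is selective, choose $\bar u(x)<s<\bar u(y)$. Then $W_x(s)<s<W_y(s)$, and Lemma \ref{lem:binary} shows that the binary capacity $v$ is a probability.
\end{proof}

\proofof{Theorem \ref{th:PS}}

\begin{proof}
Assume the axioms, so that the proof of Theorem \ref{th:CEU} applies. If the preference is not selective, Lemma \ref{lem:key} gives $\ge$ in (\ref{eq:add}) without comonotonicity. So $I$ is superadditive, and
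$$
v(A\cup B)+v(A\cap B)=I(1_A+1_B)\ge v(A)+v(B).
$$
If it is selective, let $v(A)=v(B)=1$. Take $x\succ y$, $s=\bar u(x)$, $r=\bar u(y)$, $\xi=xAy$ and $a=sBr$. Then $I(a)=s$ and $I(W_\xi(s))=s$, so $I(W_\xi(a))\ge s$ by Lemma \ref{lem:key}. The simple function $W_\xi(a)$ equals $s$ on $A\cap B$ and is smaller elsewhere. Hence $v(A\cap B)=1$, and $v$ is convex.

Conversely, let $v$ be convex. If it is a binary probability, (SS) holds and so does (PS). Otherwise $U$ is monotone, and (\ref{eq:Phi}) holds with $\ge$ without comonotonicity. In case (i) this is superadditivity. In case (ii) the proof of $\ge$ used only that two sets of capacity one intersect in a set of capacity one, which convexity guarantees. So if $h_t$ is comonotonic with every $g_i$, $i\ge t$, the second formula in (\ref{eq:values}) holds with equality for $g$ and with $\ge$ for $f$. The first holds for both. This gives (PS).
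\end{proof}

\end{document}
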